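\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{qn}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\su}{\subseteq}
\renewcommand{\Pr}{\mathbb{P}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\End}{End}

\title{Polylogarithmic bounds for $2$-regular subgraphs of linear hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypergraph is \emph{linear} if any two of its edges share at most one vertex. In 2012, Dellamonica, Haxell, \L uczak, Mubayi, Nagle, Person, R\"odl, Schacht and Verstra\"ete asked how many edges a linear $3$-uniform hypergraph on $n$ vertices can have if it contains no $2$-regular subhypergraph. They gave examples with $\Omega(n\log n)$ edges, and Janzer, Sudakov and Tomon later proved an upper bound of $n^{1+o(1)}$. We prove an upper bound of $O(n\log^3 n)$. The answer is therefore $n(\log n)^{\Theta(1)}$, and only the power of the logarithm remains to be found.

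We also obtain the bound $n^{2-1/(k-2)}(\log n)^{O(1)}$ in every uniformity $k\ge 4$, and show that $O(n^2\log^3 n)$ triples on $n$ points force an immersion of a closed surface.
\end{abstract}

\section{Introduction}

One of the basic questions of extremal combinatorics is how dense a structure must be before it contains a regular substructure. For graphs this is well understood. A graph with no $2$-regular subgraph is a forest. For fixed $r\ge 3$, Janzer and Sudakov \cite{JS} showed that $O(n\log\log n)$ edges force an $r$-regular subgraph, which matches a construction of Pyber, R\"odl and Szemer\'edi \cite{PRS} and answers a question of Erd\H{o}s and Sauer.

For hypergraphs, even the $2$-regular case is difficult. Here a \emph{$2$-regular subhypergraph} is a non-empty set of edges which covers each vertex exactly twice or not at all. Linear algebra shows that among any $n+1$ edges on $n$ vertices, some non-empty subset covers each vertex an even number of times, but it gives no control over how large these even numbers are. Indeed, Mubayi and Verstra\"ete \cite{MV} showed that for even $k\ge 4$ and large $n$, the largest $k$-uniform hypergraph without a $2$-regular subhypergraph has $\binom{n-1}{k-1}$ edges. The extremal example has very large codegrees, so it is natural to restrict attention to linear hypergraphs.

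Let $f_k(n)$ be the maximum number of edges in a linear $k$-uniform hypergraph on $n$ vertices with no $2$-regular subhypergraph. Dellamonica, Haxell, \L uczak, Mubayi, Nagle, Person, R\"odl, Schacht and Verstra\"ete \cite{DHL} proved that
\[\Omega(n\log n)\le f_3(n)\le O(n^{3/2}\log^5 n),\]
and conjectured that $f_3(n)=n^{1+o(1)}$. They also showed that $O(n\log^2 n)$ edges suffice if one settles for a subhypergraph whose degrees are even and at most $12$. Their conjecture was proved by Janzer, Sudakov and Tomon \cite{JST}, with a bound in which the factor $n^{o(1)}$ grows faster than any power of $\log n$. To our knowledge this is the best bound to date. Our main result shows that a polylogarithmic factor is enough.

\begin{theorem}\label{thm-main}
There is a constant $C>0$ such that every linear $3$-uniform hypergraph on $n\ge 3$ vertices with at least $Cn\log^3 n$ edges contains a $2$-regular subhypergraph.
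\end{theorem}

Together with the lower bound from \cite{DHL}, this gives $f_3(n)=n(\log n)^{\Theta(1)}$. We do not determine the power of the logarithm, which lies between $1$ and $3$.

As in \cite{JST}, we view a linear $3$-uniform hypergraph as a properly edge-coloured graph, and look for two rainbow subgraphs which use the same colours. The argument of \cite{JST} combines the homomorphism counting method of Janzer \cite{Janzer} with the sunflower lemma. Ours instead bears some resemblance to the one by which Alon, Buci\'c, Sauermann, Zakharov and Zamir \cite{ABSZZ} found rainbow cycles (see \cite{KW,Lin} for later developments). They first pass to a substructure maximising a suitably penalised density. They then split their palette into two random halves, and show that each half reaches a common target by itself.

In our setting the resource to be split is the vertex set. The target is not a single vertex, but a set of path endpoints together with a set of colours, and it may have polynomial size. Our maximisation is over the target itself. Where \cite{ABSZZ} uses a nested random process to analyse a random half, we use the spread lemma of Alweiss, Lovett, Wu and Zhang \cite{ALWZ}. Their work is also the source of the principle that an extremal choice produces a spread family.

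The same method applies in higher uniformities, where the best upper bound we are aware of is $f_k(n)\le n^{2-1/(k-1)+o(1)}$, from \cite{JST}.

\begin{theorem}\label{thm-general}
For every $k\ge 4$ there is a constant $c>0$ such that $f_k(n)\le n^{2-1/(k-2)}(\log n)^{c}$ for all sufficiently large $n$.
\end{theorem}

\subsection{An application to surfaces}

Suppose that a non-empty set of triples covers each pair of points exactly twice or not at all. Gluing the triples along their common pairs gives a closed surface, in which a point may be represented by several vertices. This is the notion of an \emph{immersion} of a closed surface studied in \cite{JST}, where it was shown that $n^{2+o(1)}$ triples force one. The reduction given there turns Theorem~\ref{thm-main} into the following.

\begin{corollary}\label{cor-surface}
There is a constant $C>0$ such that every $3$-uniform hypergraph on $n\ge 3$ vertices with at least $Cn^2\log^3 n$ edges has a non-empty set of edges which covers each pair of vertices exactly twice or not at all.
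\end{corollary}

The $\binom{n-1}{2}$ triples through a fixed vertex contain no such set, so this is tight up to the logarithmic factor.

\vspace{0.2cm}
\textbf{Notation.} Logarithms are natural. We write $e(H)$ for the number of edges of a graph or hypergraph $H$. For a set $F$ of edges, $V(F)$ is the set of vertices covered by $F$. When working inside a graph $G$, the degree $\deg(v)$ and the neighbours of a vertex $v$ are always taken in $G$, unless we say otherwise. The length of a path is its number of edges.

\section{Proof Overview}

Regard the vertex of largest degree in each triple as a colour on the pair formed by the other two. By linearity this is a proper edge-colouring of a graph. After losing a factor of $\log n$, we may assume that the colours have comparable degrees. If most triples contain a second vertex whose degree is nearly as large, then a simple count finds two matchings with the same vertex set, and we are done. The main case is the one where the degrees in the graph are much smaller than the colour classes.

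In this case we look for two rainbow unions of paths, $F$ and $F'$, with the same endpoints and the same colours. We call this common data their \emph{boundary}. If $F$ and $F'$ have no interior vertex in common, then their symmetric difference is the subhypergraph we want.

It is not hard to make the boundaries agree. Let $F$ consist of paths of length about $\log n$ which together use a constant proportion of the colours. Specifying the boundary then costs $O(1)$ bits per edge of $F$, whereas each step along a path can be made in many ways. So some boundary has a great many representations. The difficulty is to make the interiors disjoint. They may have size close to $n$, so two typical representations overlap a lot. Worse, a boundary might force some particular vertex to be interior in all of its representations.

We rule this out by an extremal choice. Give each interior vertex $v$ the weight $B/\deg(v)$, where $B$ is a large constant, and give $F$ the product of these weights. The count above is generous enough to survive this penalty. Now choose the boundary whose representations have the largest total weight. If many of them contained a given edge $uv$ with both $u$ and $v$ interior, then we could delete this edge from all of them. The resulting graphs would again share a boundary, and they would be rid of two penalties. By maximality, $uv$ can therefore appear with probability at most $B^2/(\deg(u)\deg(v))$. This is small even after summing over all neighbours $u$ of $v$.

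There is one gap in this reasoning. If $u$ is an endpoint, then deleting $uv$ removes only one penalty, and the sum over $u$ may be as large as $B$. We deal with this by allowing only those $F$ in which each interior vertex has few of its neighbours in $V(F)$. This condition is preserved by deleting edges, so the extremal argument still applies, and a random construction shows that there are still enough such $F$.

The conclusion is that the interior of a random representation is spread. Hence, if we split the vertex set into two random halves, each half is likely to contain the interior of some representation.

\section{Extremal boundaries}

To treat all uniformities at once, we allow several colours on an edge. An \emph{$h$-colouring} of a graph $G$ assigns a set of $h$ colours to each edge. It is \emph{proper} if adjacent edges receive disjoint sets. A set of edges is \emph{rainbow} if its members receive pairwise disjoint sets. It is \emph{paired} if it is non-empty and every vertex and every colour lies on exactly $0$ or $2$ of its members.

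Throughout this section, $G$ is an $h$-coloured graph, and $B\ge1$ and $\eta>0$ are parameters. For $F\su E(G)$, let $\End(F)$ and $\Int(F)$ be the sets of vertices lying on exactly one and exactly two edges of $F$, respectively.

\begin{definition}\label{def-admissible}
A set $F\su E(G)$ is \emph{admissible} if it is rainbow, no vertex lies on more than two of its edges, and each $v\in\Int(F)$ has at most $\eta\deg(v)$ neighbours in $V(F)$. The \emph{boundary} $\partial F$ is the pair consisting of $\End(F)$ and the set of colours appearing on $F$. The \emph{weight} of $F$ is
\[w(F)=\prod_{v\in\Int(F)}y_v,\qquad\text{where}\qquad y_v=\frac{B}{\deg(v)}.\]
A \emph{representation} of a boundary $\beta$ is an admissible set $F$ with $\partial F=\beta$. We write $Z(\beta)$ for the total weight of the representations of $\beta$, and call $\beta$ \emph{extremal} if it maximises $Z(\beta)$.
\end{definition}

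Note that every subset of an admissible set is admissible.

\begin{observation}\label{obs-paired}
If $F\ne F'$ are representations of the same boundary and $\Int(F)\cap\Int(F')=\emptyset$, then $F\triangle F'$ is paired.
\end{observation}

\begin{proof}
Each vertex or colour of the common boundary lies on exactly one edge of $F$ and exactly one edge of $F'$. It thus lies on $0$ or $2$ edges of $F\triangle F'$, according to whether these edges coincide. A vertex of $\Int(F)$ belongs to neither $\End(F')=\End(F)$ nor $\Int(F')$, so it lies on exactly two edges of $F\triangle F'$. The same holds for $\Int(F')$, and no other vertices or colours appear.
\end{proof}

The next lemma is the heart of the argument. It plays the part that the passage to a robust sublinear expander plays in \cite{ABSZZ}.

\begin{lemma}\label{lemma-extremal}
Suppose that $G$ has minimum degree at least $\Lambda>0$, and let $q\ge \eta B+B^2/\Lambda$. Let $\beta$ be an extremal boundary, and let $\mathbf F$ be a random representation of $\beta$, chosen with probability proportional to its weight. Then
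\[\Pr[Q\su\Int(\mathbf F)]\le q^{|Q|}\qquad\text{for every }Q\su V(G).\]
\end{lemma}

\begin{proof}
Let $S$ be the set of endpoints specified by $\beta$. For $R\su E(G)$, put $\pi(R)=\prod_{v\in V(R)\setminus S}y_v$. We first show that
\begin{equation}\label{eq-edges}
\Pr[R\su\mathbf F]\le\pi(R).
\end{equation}
We may assume that some representation $F$ of $\beta$ contains $R$. For every such $F$, the set $F\setminus R$ is admissible. Its endpoints form the set $S\triangle\End(R)$, and its colours are those of $\beta$ which do not appear on $R$. So its boundary $\beta'$ does not depend on $F$. The interior vertices lost in passing from $F$ to $F\setminus R$ are exactly those of $V(R)\setminus S$, and hence $w(F)=\pi(R)\,w(F\setminus R)$. Since the map $F\mapsto F\setminus R$ is injective, the representations containing $R$ have total weight at most $\pi(R)Z(\beta')\le\pi(R)Z(\beta)$. This proves \eqref{eq-edges}.

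We now claim that for every $R\su E(G)$ and every vertex set $Q$ disjoint from $S\cup V(R)$,
\begin{equation}\label{eq-induction}
\Pr[R\su\mathbf F\text{ and }Q\su\Int(\mathbf F)]\le\pi(R)\,q^{|Q|}.
\end{equation}
Taking $R=\emptyset$ then gives the lemma, because $S$ never meets $\Int(\mathbf F)$.

We use induction on $|Q|$, the case $Q=\emptyset$ being \eqref{eq-edges}. Fix $v\in Q$ and let $X=S\cup V(R)\cup Q$. We may assume that the event in \eqref{eq-induction} has positive probability. Then some admissible $F$ has $v\in\Int(F)$ and $X\su V(F)$, so $v$ has at most $\eta\deg(v)$ neighbours in $X$.

Whenever the event holds, $\mathbf F$ contains an edge $vu$. For each neighbour $u$ of $v$, apply the induction hypothesis to $R\cup\{vu\}$ and $Q\setminus\{v,u\}$. Using $y_u\le B/\Lambda\le q$, the resulting bound is
\begin{align*}
&\pi(R)\,y_v\,q^{|Q|-1} &&\text{if }u\in S\cup V(R),\\
&\pi(R)\,y_vy_u\,q^{|Q|-2}\le\pi(R)\,y_v\,q^{|Q|-1} &&\text{if }u\in Q,\\
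&\pi(R)\,y_vy_u\,q^{|Q|-1}\le\pi(R)\,y_v\,(B/\Lambda)\,q^{|Q|-1} &&\text{if }u\notin X.
\end{align*}
Summing over $u$, the probability in \eqref{eq-induction} is at most
\[\pi(R)\,q^{|Q|-1}\cdot y_v\deg(v)\cdot\left(\eta+\frac B\Lambda\right)=\pi(R)\,q^{|Q|-1}\left(\eta B+\frac{B^2}{\Lambda}\right)\le\pi(R)\,q^{|Q|}.\qedhere\]
\end{proof}

\section{Preliminaries}

\subsection{Probabilistic lemmas}

A random set $\mathbf I$ is \emph{$q$-spread} if $\Pr[Q\su\mathbf I]\le q^{|Q|}$ for every set $Q$. The following is the spread lemma of Alweiss, Lovett, Wu and Zhang \cite{ALWZ}, in the sharp form due to Frankston, Kahn, Narayanan and Park \cite{FKNP}. See also \cite{MNSZ} for a short proof.

\begin{lemma}\label{lemma-spread}
There is a constant $C_0\ge1$ with the following property. Let $n\ge 3$, let $V$ be a set of size at most $n$, and let $\mathbf I$ be a $q$-spread random subset of $V$ with $q\le 1/(C_0\log n)$. Then, with probability at least $2/3$, a uniformly random subset of $V$ contains one of the possible values of $\mathbf I$.
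\end{lemma}

We also need the Chernoff bound, in the following form. A sum of independent indicator variables whose mean is at most $\mu$ exceeds $2\mu$ with probability at most $e^{-\mu/3}$.

\subsection{Two matchings with the same vertex set}

The next lemma is a standard pigeonhole argument (compare \cite{DHL,JST}). The sets $V_j$ in it need not be disjoint.

\begin{lemma}\label{lemma-matchings}
Let $H$ be a $k$-uniform hypergraph with maximum degree at most $D$ and with $m\ge 2kD$ edges, where $D\ge1$. Suppose that every edge can be written as $\{v_1,\dots,v_k\}$ with $v_j\in V_j$, where $V_1,\dots,V_k$ are vertex sets satisfying
\begin{equation}\label{eq-matchings}
\prod_{j=1}^k\frac{4ekD|V_j|}{m}<kD.
\end{equation}
Then $H$ contains a $2$-regular subhypergraph.
\end{lemma}

\begin{proof}
Let $s=\lfloor m/(2kD)\rfloor\ge m/(4kD)$. Any $s$ edges meet at most $skD\le m/2$ edges, so $H$ has at least $(m/2)^s/s!\ge(kD)^s$ matchings of size $s$. The number of possible vertex sets of these matchings is at most
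\[\prod_{j=1}^k\binom{|V_j|}{s}\le\prod_{j=1}^k\left(\frac{e|V_j|}{s}\right)^s<(kD)^s.\]
So two distinct matchings have the same vertex set, and their symmetric difference is $2$-regular.
\end{proof}

\section{Finding a $2$-regular subhypergraph}

Both of our theorems follow from the next proposition.

\begin{proposition}\label{prop-paired}
For each $h\ge1$ there is a constant $C_h\ge 1$ with the following property. Let $n\ge3$, $K\ge1$, $D>0$ and $\Lambda\ge C_hK^{6h}\log^2n$. Let $G$ be a properly $h$-coloured graph with at most $n$ vertices and $m\ge2\Lambda n$ edges, such that
\begin{itemize}
\item[(a)] each colour lies on at most $D$ edges,
\item[(b)] at most $Km/D$ colours appear, and
\item[(c)] $G$ has maximum degree at most $D/\Lambda$.
\end{itemize}
Then $G$ has a paired set of edges.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-main} assuming Proposition~\ref{prop-paired}]
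Let $H$ be a linear $3$-uniform hypergraph with $n$ vertices and at least $Cn\log^3n$ edges, and put $\Lambda=C_1\cdot 26^6\log^2n$. By linearity, all degrees in $H$ are less than $n/2$. Let $D$ range over the powers of two in $[1,n]$, and let $J\le4\log n$ be their number.

Let $E_D$ be the set of edges in which the largest vertex degree lies in $(D/2,D]$. These sets partition $E(H)$. Let $X_D$ and $Y_D$ be the sets of vertices with degree in $(D/2,D]$ and in $(D/\Lambda,D]$, respectively, so that $X_D\su Y_D$. A vertex of degree $d$ contributes at most $2d$ to $\sum_DD|X_D|$ and at most $2\Lambda d$ to $\sum_DD|Y_D|$. Since the degrees sum to $3e(H)$,
\[\sum_D\left(D|X_D|+\frac{D|Y_D|}{\Lambda}+\frac{e(H)}{J}\right)\le13e(H)=13\sum_D|E_D|.\]
Fix a value of $D$ for which the summand on the left is at most $13|E_D|$.

Call an edge of $E_D$ \emph{light} if it has exactly one vertex in $Y_D$, and \emph{heavy} otherwise. One of these two types accounts for $m\ge|E_D|/2$ edges. If $C$ is large enough, then
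\[D|X_D|\le26m,\qquad D|Y_D|\le26\Lambda m,\qquad m\ge\frac{e(H)}{26J}\ge10^7\Lambda n.\]

\textbf{Case 1: There are $m$ heavy edges.} They form a hypergraph of maximum degree at most $D$, and $m\ge 6D$ because $D\le n$. Each of them has a vertex in $X_D$ and a second vertex in $Y_D$. We apply Lemma~\ref{lemma-matchings} with the sets $V(H)$, $Y_D$ and $X_D$. The left-hand side of \eqref{eq-matchings} is at most $(12e)^3\cdot26^2\cdot\Lambda nD/m<3D$, as required.

\textbf{Case 2: There are $m$ light edges.} Each of them consists of a vertex $z\in X_D$ and two vertices $u,v$ of degree at most $D/\Lambda$. Form a graph $G$ by taking the edge $uv$ with colour $z$ for each such triple. By linearity, $G$ is a simple graph with $m$ edges and the colouring is proper. It satisfies the hypotheses of Proposition~\ref{prop-paired} with $h=1$ and $K=26$, so it has a paired set of edges. The corresponding triples form a $2$-regular subhypergraph of $H$.
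\end{proof}

We turn to the proposition, deferring one counting lemma to the next section.

\begin{proof}[Proof of Proposition~\ref{prop-paired}]
Repeatedly delete vertices of degree less than $\Lambda$. This removes at most $\Lambda n\le m/2$ edges. After doubling $K$, which only affects the constant $C_h$, we may therefore assume that $G$ has minimum degree at least $\Lambda$, has $m>0$ edges and satisfies (a), (b) and (c). Set
\[B=(10^4K)^{3h},\qquad q=\frac{1}{2C_0\log n},\qquad\eta=\frac{q}{2B},\qquad L=\lceil2\log n\rceil,\]
and note that $3\le L\le3\log n$. By taking $C_h$ large enough, we may assume that
\begin{equation}\label{eq-parameters}
\Lambda\ge\frac{2B^2}{q},\qquad\Lambda\ge\frac{12L}{\eta},\qquad\Lambda\ge20hKL^2.
\end{equation}
We use Definition~\ref{def-admissible} with these values of $B$ and $\eta$. Let $\beta$ be an extremal boundary.

\begin{lemma}\label{lemma-count}
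We have $Z(\beta)>2$.
\end{lemma}

If $\beta$ has two representations with empty interior, then we are done by Observation~\ref{obs-paired}. So suppose that it has at most one, and note that such a representation has weight $1$. Let $\mathbf F$ be the random representation from Lemma~\ref{lemma-extremal}. By Lemma~\ref{lemma-count}, we have $\Int(\mathbf F)\ne\emptyset$ with probability more than $1/2$.

Since $\eta B+B^2/\Lambda\le q$, Lemma~\ref{lemma-extremal} shows that $\Int(\mathbf F)$ is $q$-spread. Conditioning on $\Int(\mathbf F)\ne\emptyset$ multiplies probabilities by at most $2$, so the conditioned set is $2q$-spread.

Now let $A$ be a uniformly random subset of $V(G)$. Its complement is also uniformly random, so Lemma~\ref{lemma-spread} applies to both. With probability at least $1/3$, there are thus representations $F$ and $F'$ of $\beta$ with
\[\emptyset\ne\Int(F)\su A\qquad\text{and}\qquad\emptyset\ne\Int(F')\su V(G)\setminus A.\]
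They are distinct and have disjoint interiors, so $F\triangle F'$ is paired by Observation~\ref{obs-paired}.
\end{proof}

\section{Proof of Lemma~\ref{lemma-count}}

We keep the notation of the previous proof. Our aim is to find a family of admissible sets whose total weight is much larger than the number of their boundaries. Put
\[t=\left\lfloor\frac{m}{20hLD}\right\rfloor.\]
The colouring is proper, so at least $\Lambda$ colours appear. By (b) and \eqref{eq-parameters}, this gives $m/D\ge\Lambda/K\ge20hL$. Hence $t\ge1$ and $t\ge m/(40hLD)$. In particular, by (b) again,
\begin{equation}\label{eq-colours}
\text{at most }40hKLt\text{ colours appear in }G.
\end{equation}

We choose random vertex-disjoint paths $P_1,\dots,P_t$ of length $L$, whose union is rainbow. Suppose that $P_1,\dots,P_{i-1}$ have been chosen, and let $X$ be the set of their vertices. Let $W$ be the set of vertices $v$ which have more than $\eta\deg(v)/3$ neighbours in $X$. By (c) and \eqref{eq-parameters},
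\[\sum_{u\in X}\deg(u)\le2Lt\cdot\frac D\Lambda\le\frac{m}{10\Lambda}\qquad\text{and}\qquad\sum_{v\in W}\deg(v)\le\frac3\eta\sum_{u\in X}\deg(u)\le\frac m{10}.\]
By (a), at most $hLtD\le m/20$ edges share a colour with one of the earlier paths. Delete these edges and all vertices in $X\cup W$, which costs at most $m/4$ edges in total. Then repeatedly delete any vertex $v$ whose current degree is less than $\deg(v)/4$. This costs at most $\sum_v\deg(v)/4=m/2$ further edges. We are left with a graph $G_i$ with at least $m/4$ edges, in which every vertex $v$ has degree at least $\deg(v)/4\ge\Lambda/4$.

Run a simple random walk of length $L$ in $G_i$, starting from a vertex chosen with probability proportional to its degree in $G_i$. At each step, at most $L$ of the available edges lead to a vertex already visited. Since the colouring is proper, at most $hL$ of them repeat a colour. So the walk fails to be a rainbow path with probability at most $L\cdot2hL/(\Lambda/4)\le1/2$. Let $P_i$ be the outcome of the walk conditioned on being a rainbow path.

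This conditioning multiplies probabilities by at most $2$. Whatever the earlier paths are, we therefore have the following two estimates. First, a given path $P$ of length $L$ can be traversed in two directions, so
\begin{equation}\label{eq-path}
\Pr[P_i=P\mid P_1,\dots,P_{i-1}]\le\frac{4}{2e(G_i)}\prod_{v\in\Int(P)}\frac4{\deg(v)}\le\prod_{v\in\Int(P)}\frac4{\deg(v)}.
\end{equation}
Second, the unconditioned walk is stationary, so (c) gives, for every vertex $u$,
\begin{equation}\label{eq-vertex}
\Pr[u\in V(P_i)\mid P_1,\dots,P_{i-1}]\le2(L+1)\cdot\frac{D/\Lambda}{2e(G_i)}\le\frac{8LD}{\Lambda m}\le\frac1{\Lambda t}.
\end{equation}

Call $P_i$ \emph{spoilt} if one of its interior vertices $v$ has more than $\eta\deg(v)/3$ neighbours on the later paths $P_{i+1},\dots,P_t$. Condition on $P_1,\dots,P_i$. By \eqref{eq-vertex}, any vertex $v$ has at most $\deg(v)/\Lambda$ neighbours on the later paths in expectation. Markov's inequality and \eqref{eq-parameters} now show that $P_i$ is spoilt with probability at most $3L/(\eta\Lambda)\le1/4$. By Markov's inequality again, with probability at least $1/2$ at most $t/2$ of the paths are spoilt.

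Let $F^*$ be the union of the paths which are not spoilt. We claim that $F^*$ is admissible. It is a rainbow union of disjoint paths, so we need only consider an interior vertex $v$ of an unspoilt path $P_i$. This vertex has at most $\eta\deg(v)/3$ neighbours on earlier paths, because it belongs to $G_i$. It has at most $L\le\eta\deg(v)/3$ neighbours on $P_i$, by \eqref{eq-parameters}. Finally, it has at most $\eta\deg(v)/3$ neighbours on later paths, because $P_i$ is not spoilt.

Let $\mathcal F$ be the family of admissible sets which are unions of between $t/2$ and $t$ vertex-disjoint paths of length $L$. We have shown that $\Pr[F^*\in\mathcal F]\ge1/2$. Fix $F\in\mathcal F$. Note that $t\le n$, as $P_1,\dots,P_t$ are disjoint. So there are at most $n^t$ ways to assign distinct indices from $\{1,\dots,t\}$ to the paths of $F$. Moreover, $|\Int(F)|\ge(L-1)t/2\ge Lt/3$. Applying \eqref{eq-path} to the assigned indices in increasing order gives
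\[\Pr[F^*=F]\le n^t\prod_{v\in\Int(F)}\frac4{\deg(v)}\le n^t\left(\frac4B\right)^{Lt/3}w(F).\]
Summing over $F\in\mathcal F$, we obtain
\begin{equation}\label{eq-total}
\sum_{F\in\mathcal F}w(F)\ge\frac12\,n^{-t}\left(\frac B4\right)^{Lt/3}.
\end{equation}

It remains to count boundaries. A member of $\mathcal F$ has at most $2t$ endpoints, for which there are at most $(n+1)^{2t}\le n^{3t}$ possibilities. It has at most $s=hLt$ colours. By \eqref{eq-colours}, the number of possibilities for its set of colours is at most
\[\binom{\lfloor40Ks\rfloor+s}{s}\le(41eK)^s\le(112K)^{hLt}.\]
Each boundary accounts for weight at most $Z(\beta)$ in \eqref{eq-total}. Since $n^{4t}\le e^{2Lt}$ and $B=(10^4K)^{3h}$, we conclude that
\[Z(\beta)\ge\frac12\left(\frac{(B/4)^{1/3}}{e^2(112K)^h}\right)^{Lt}\ge\frac12\cdot7^{Lt}>2.\]
This proves Lemma~\ref{lemma-count}, and with it Proposition~\ref{prop-paired} and Theorem~\ref{thm-main}.

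\section{Higher uniformities and surfaces}

For $k\ge4$ we treat $k-2$ vertices of each edge as colours. These may have very different degrees, and we even them out by random sampling.

\begin{proof}[Proof of Theorem~\ref{thm-general}]
Let $n$ be large, and put
\[h=k-2,\qquad T=(\log n)^{k+1},\qquad K=16k^2T,\qquad\Lambda=C_hK^{6h}\log^2n.\]
Let $H$ be a linear $k$-uniform hypergraph with $n$ vertices and at least $n^{2-1/h}(\log n)^c$ edges, where $c$ is large in terms of $k$.

Take a random partition of the vertices into $k$ parts, and then apply the pigeonhole principle to the degrees. This yields disjoint vertex sets $V_1,\dots,V_k$, powers of two $D_1\le\dots\le D_k\le n$, and a subhypergraph $H'$ with $m\ge e(H)/T$ edges, with the following properties. Each edge of $H'$ has one vertex in each $V_j$, and each vertex of $V_j$ has degree in $(D_j/2,D_j]$ in $H$. In particular,
\[|V_j|\le\frac{2kTm}{D_j},\qquad D_j\ge\frac mn,\qquad n^{3/2}\le m\le n^2.\]

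Suppose first that $D_2>D_k/\Lambda$. We apply Lemma~\ref{lemma-matchings} to $H'$ with $D=D_k$. We have $D|V_1|/m\le Dn^{-1/2}$, and $D|V_j|/m\le2kT\Lambda$ for $j\ge2$. Since $T$ and $\Lambda$ are polylogarithmic, \eqref{eq-matchings} holds and we are done.

Now suppose that $D_2\le D_k/\Lambda$. Keep all of $V_1\cup V_2$, and for $3\le j\le k$ keep each vertex of $V_j$ independently with probability $p_j=D_j/D_k$. Let $H''$ consist of the edges of $H'$ all of whose vertices are kept, and let $m'=e(H'')$. Each edge survives with probability $p=p_3\dotsm p_k\ge(m/n^2)^{k-3}$. If $c$ is large enough, then
\[D_kp\ge D_2p\ge\frac{mp}{n}\ge n\left(\frac m{n^2}\right)^{h}\ge\left(\frac{(\log n)^c}{T}\right)^h\ge4\Lambda.\]
Given that a vertex is kept, the edges through it survive independently, by linearity. Their expected number is at most $D_2p$ for a vertex in $V_1\cup V_2$, and at most $D_kp$ for any other vertex. Also, the expected number of vertices kept from $V_j$, for $j\ge3$, is at most $2kTm/D_k$. All three of these bounds are at least $\log^2n$. By the Chernoff bound, the probability that any of these random variables exceeds twice its bound is at most $2n\exp(-\frac13\log^2n)$.

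On the other hand, $m'\le m$ and $\mathbb E[m']=mp$, so $m'\ge mp/2$ with probability at least $p/2\ge1/(2n)$. We may therefore fix an outcome in which $m'\ge mp/2\ge2\Lambda n$ and none of the variables above exceeds twice its bound.

For each edge $\{v_1,\dots,v_k\}$ of $H''$, where $v_j\in V_j$, take the graph edge $v_1v_2$ with colour set $\{v_3,\dots,v_k\}$. By linearity, this gives a properly $h$-coloured simple graph with $m'$ edges. Put $D=2D_kp$. Each colour lies on at most $D$ edges, the maximum degree is at most $2D_2p\le D/\Lambda$, and the number of colours is at most $4k^2Tm/D_k\le Km'/D$. Proposition~\ref{prop-paired} provides a paired set of edges, which corresponds to a $2$-regular subhypergraph of $H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-surface}]
Following \cite{JST}, form a hypergraph whose vertices are the $\binom n2$ pairs of vertices, with an edge $\{xy,yz,zx\}$ for each given triple $xyz$. Two triples share at most one pair, so this hypergraph is linear. If $C$ is large enough, then Theorem~\ref{thm-main} finds a $2$-regular subhypergraph in it. The corresponding triples cover each pair exactly twice or not at all.
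\end{proof}

\section{Concluding remarks}

We have shown that $f_3(n)$ lies between $\Omega(n\log n)$ and $O(n\log^3n)$. The three logarithms in the upper bound have different origins. One is spent on making the degrees of the colours comparable. A second is the loss in the spread lemma, which requires $\eta=O(1/\log n)$. The third is the length of our paths, since we allow for the possibility that a vertex is adjacent to much of its own path, and so need $L\le\eta\Lambda$. A vertex with many neighbours on its own path lies on many short cycles, so it may be possible to turn this last situation to one's advantage. We do not know whether the other two losses can be combined into one.

\begin{qn}
Is $f_3(n)=O(n\log n)$?
\end{qn}

For $k\ge4$, even the exponent of $n$ remains unknown. A first-moment computation in a random $k$-partite linear hypergraph with one small part suggests the value $2-2/(k-1)$. This agrees with $2-1/(k-2)$ only when $k=3$. In our argument, just two vertices of each edge can be interior, and the other $k-2$ must be paid for as part of the boundary. To go further, it seems that one needs a version of Lemma~\ref{lemma-extremal} in which more of them are interior.

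\begin{qn}
Is $f_k(n)=n^{2-2/(k-1)+o(1)}$ for every $k\ge4$? In particular, is $f_4(n)=n^{4/3+o(1)}$?
\end{qn}

\begin{thebibliography}{99}

\bibitem{ABSZZ} N. Alon, M. Buci\'c, L. Sauermann, D. Zakharov and O. Zamir, \emph{Essentially tight bounds for rainbow cycles in proper edge-colourings}, Proc. Lond. Math. Soc. \textbf{130} (2025), e70044.

\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, \emph{Improved bounds for the sunflower lemma}, Ann. of Math. \textbf{194} (2021), 795--815.

\bibitem{DHL} D. Dellamonica, P. Haxell, T. \L uczak, D. Mubayi, B. Nagle, Y. Person, V. R\"odl, M. Schacht and J. Verstra\"ete, \emph{On even-degree subgraphs of linear hypergraphs}, Combin. Probab. Comput. \textbf{21} (2012), 113--127.

\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan and J. Park, \emph{Thresholds versus fractional expectation-thresholds}, Ann. of Math. \textbf{194} (2021), 475--495.

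\bibitem{Janzer} O. Janzer, \emph{Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles}, Israel J. Math. \textbf{253} (2023), 813--840.

\bibitem{JS} O. Janzer and B. Sudakov, \emph{Resolution of the Erd\H{o}s--Sauer problem on regular subgraphs}, Forum Math. Pi \textbf{11} (2023), e19.

\bibitem{JST} O. Janzer, B. Sudakov and I. Tomon, \emph{Regular subgraphs of linear hypergraphs}, Int. Math. Res. Not. (2024).

\bibitem{KW} P. Kuang and Y. Wang, \emph{Nearly tight bound for rainbow clique subdivisions in properly edge-colored graphs and applications}, arXiv:2602.08390 (2026).

\bibitem{Lin} A. D. Lin, \emph{A short proof and generalization of the rainbow cycle theorem and improved bounds for binary even-query LCCs}, arXiv:2611.05034 (2026).

\bibitem{MNSZ} E. Mossel, J. Niles-Weed, N. Sun and I. Zadik, \emph{A second moment proof of the spread lemma}, arXiv preprint (2022).

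\bibitem{MV} D. Mubayi and J. Verstra\"ete, \emph{Two-regular subgraphs of hypergraphs}, J. Combin. Theory Ser. B \textbf{99} (2009), 643--655.

\bibitem{PRS} L. Pyber, V. R\"odl and E. Szemer\'edi, \emph{Dense graphs without $3$-regular subgraphs}, J. Combin. Theory Ser. B \textbf{63} (1995), 41--54.

\end{thebibliography}

\end{document}
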